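\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\I{\mathrm{i}}
\newcommand\rH{\mathrm{H}}
\newcommand\ess{\mathrm{ess}}
\newcommand\ac{\mathrm{ac}}
\newcommand\cK{\mathcal{K}}
\newcommand\Rot{\mathsf{R}}
\newcommand\mat[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Essential and absolutely continuous spectra\\ of 1--D Schr\"odinger operators with $\delta$-interactions\\ in terms of Jacobi matrices}
\author{Claude}
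\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostenko and Malamud showed that self-adjointness, semiboundedness and discreteness of $\rH_{X,\alpha}=-\frac{d^2}{dx^2}+\sum\alpha_n\delta(x-x_n)$ can be read off a Jacobi matrix $B_{X,\alpha}$. We extend this correspondence to the essential and the absolutely continuous spectra, with no restriction on the size or the sign of the strengths $\alpha_n$.

This requires another explicit Jacobi matrix, $J_{X,\alpha}$. Let $d_n=x_n-x_{n-1}$. The essential spectra of $\rH_{X,\alpha}$ and $J_{X,\alpha}$ agree for all $\alpha$ if and only if $d_n\to0$. For monotone $d_n$, their absolutely continuous parts are unitarily equivalent for all $\alpha$ if and only if $d_n=O(n^{-1/2})$. After adding points of zero strength, both conclusions hold for every $X$. We also describe all possible pairs of essential spectra of $\rH_{X,\alpha}$ and $B_{X,\alpha}$ when $d_n\to0$, and show that $B_{X,\alpha}$ can miss the whole absolutely continuous spectrum.
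\end{abstract}

\noindent{\bf Keywords:} Schr\"odinger operator, point interaction, Jacobi matrix, essential spectrum, absolutely continuous spectrum

\medskip
\noindent{\bf AMS Subject classification:} 34L05, 34L40, 47A55, 47B36, 81Q10

\tableofcontents

\section{Introduction}

Point interactions provide quantum mechanics with models in which much can be computed explicitly \cite{AGHH}. In one dimension the basic example is the generalized Kronig--Penney Hamiltonian
\[
\rH_{X,\alpha}=-\frac{d^2}{dx^2}+\sum_{n=1}^\infty\alpha_n\delta(x-x_n),\qquad \alpha_n\in\R,\quad 0=x_0<x_1<\dots,\quad x_n\to\infty .
\]
It is the closure in $L^2(\R_+)$ of $-d^2/dx^2$ on the compactly supported $f\in W^{2,2}(\R_+\setminus X)$ with
\[
f(0)=0,\qquad f(x_n+)=f(x_n-),\qquad f'(x_n+)-f'(x_n-)=\alpha_nf(x_n).
\]
The condition at the origin is that of \cite{KM13}. We put $d_n=x_n-x_{n-1}$ and $r_n=\sqrt{d_n+d_{n+1}}$. Except in Corollary \ref{c:all}, we assume that $d^*=\sup d_n<\infty$.

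We first recall what is known. Kostenko and Malamud \cite{KM10} associated with $\rH_{X,\alpha}$ the minimal Jacobi operator $B_{X,\alpha}$ with the entries
\begin{equation}\label{B}
B_{nn}=\frac1{r_n^2}\Big(\alpha_n+\frac1{d_n}+\frac1{d_{n+1}}\Big),\qquad B_{n,n+1}=B_{n+1,n}=-\frac1{r_nr_{n+1}d_{n+1}} .
\end{equation}
They proved that the two operators have equal deficiency indices and are lower semibounded simultaneously. They also proved that a self-adjoint $\rH_{X,\alpha}$ has discrete spectrum exactly when $B_{X,\alpha}$ does and $d_n\to0$. Exner, Kostenko, Malamud and Neidhardt \cite{EKMN} carried this over to quantum graphs. Their list of shared properties also includes the multiplicity of the negative spectrum and, for semibounded operators, the sign of $\inf\sigma_\ess$.

These theorems do not locate the essential spectrum, and they do not compare absolutely continuous spectra. A full spectral correspondence is known for equilateral structures \cite{BGP,Pan}. For $\inf d_n=0$ there are stability results for small $\alpha$; see \cite{AKM,KM13}. The description of the continuous spectrum is posed as problem $(d)$ in \cite{KM10}.

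Here we reduce the essential and the absolutely continuous spectra of $\rH_{X,\alpha}$ to those of a Jacobi matrix for arbitrary strengths. The matrix is
\begin{equation}\label{J}
J_{X,\alpha}=6\begin{pmatrix}
d_1^{-2}&-d_1^{-3/2}r_1^{-1}&0&0&\dots\\
-d_1^{-3/2}r_1^{-1}&b_1&-d_2^{-3/2}r_1^{-1}&0&\dots\\
0&-d_2^{-3/2}r_1^{-1}&d_2^{-2}&-d_2^{-3/2}r_2^{-1}&\dots\\
0&0&-d_2^{-3/2}r_2^{-1}&b_2&\dots\\
\dots&\dots&\dots&\dots&\dots
\end{pmatrix},
\end{equation}
where $b_n=r_n^{-2}(\alpha_n+2/d_n+2/d_{n+1})$. It retains the three correspondences of \cite{KM10} (Proposition \ref{p:old}). If $\rH_{X,\alpha}$ is not self-adjoint, then all self-adjoint extensions of the three operators have discrete spectra. So we compare spectra only when $\rH_{X,\alpha}$ is self-adjoint, and call such $\alpha$ \emph{admissible}. The main result consists of three statements (Theorems \ref{t:ess}, \ref{t:ac} and \ref{t:sharp}).

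\begin{description}
\item[$(A)$] \emph{The equality $\sigma_\ess(\rH_{X,\alpha})=\sigma_\ess(J_{X,\alpha})$ holds for all admissible $\alpha$ if and only if $d_n\to0$.}
\item[$(B)$] \emph{The absolutely continuous parts of $\rH_{X,\alpha}$ and $J_{X,\alpha}$ are unitarily equivalent for all admissible $\alpha$ if $d_n=O(n^{-1/2})$ or, more generally, if}
\begin{equation}\label{cond}
\sum_{n:\ d_n^2>C/n}d_n^2<\infty\qquad\text{\emph{for some} } C>0 .
\end{equation}
\item[$(C)$] \emph{If $d_n\downarrow0$ and $\sup nd_n^2=\infty$, then there is an admissible $\alpha$ with $\sigma_\ac(\rH_{X,\alpha})=[0,\infty)$ and $\sigma_\ac(J_{X,\alpha})=\emptyset$.}
\end{description}

For example, let $x_n=n^\gamma$ with $0<\gamma<1$. Then the essential spectra always agree, and the absolutely continuous spectra always agree precisely when $\gamma\le1/2$. The conditions in $(A)$ and $(B)$ can always be met by adding points of zero strength to $X$. Hence every Hamiltonian with $\delta$-interactions has an explicit Jacobi model for both spectra (Corollary \ref{c:all}).

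The passage from \eqref{B} to \eqref{J} is necessary. For any $X$ with $d_n\to0$ we prove the following (Theorems \ref{t:Bess} and \ref{t:Bac}).

\begin{description}
\item[$(D)$] \emph{Closed sets $\Lambda,\Lambda'\subset\R$ are the essential spectra of $\rH_{X,\alpha}$ and $B_{X,\alpha}$ for some admissible $\alpha$ if and only if $\Lambda\subset[2,6]\cdot\Lambda'$ and $\Lambda'\subset[\frac16,\frac12]\cdot\Lambda$. There is also an admissible $\alpha$ with $\sigma_\ac(\rH_{X,\alpha})=[0,\infty)$ and $\sigma_\ac(B_{X,\alpha})=\emptyset$.}
\end{description}

Two questions are left open. For non-monotone $d_n$ we do not obtain a necessary and sufficient condition in $(B)$. We also do not compare the pure point and singular continuous parts.

Several ingredients have known sources. The matrix \eqref{J} arises when Lebesgue measure is replaced by Simpson's rule, as in mass lumping for finite elements. Formula \eqref{res} is a form of the Krein resolvent formula used in \cite{KM10}. It gives $(A)$, and it gives $(B)$ when $\sum d_n^2<\infty$. To go further we use perturbation determinants, whose use beyond the trace class goes back to Deift and Killip \cite{DK,Kil}. Those papers treat free and periodic backgrounds, while our background is arbitrary. For \emph{random} perturbations of arbitrary backgrounds see \cite{BL}. The examples use separated weak barriers as in Pearson \cite{Pea}, periodic repetition of blocks as in Avila \cite{Av}, and the spectral tests of Carmona \cite{Car} and Last and Simon \cite{LS}. Nearly decoupled short cells were used to prescribe essential spectra in \cite{BK}.

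Section \ref{s:pre} lists the standard facts that we need. Section \ref{s:pen} contains an auxiliary stability theorem for Jacobi matrices depending on the spectral parameter. Statements $(A)$ and $(B)$ are proved in Section \ref{s:main}. Section \ref{s:B} treats the essential spectrum of $B_{X,\alpha}$. Section \ref{s:ex} contains the examples with different absolutely continuous spectra.

\medskip
\textbf{Notation.} We often drop the indices $X,\alpha$. The Schatten classes are $\mathfrak S_p$, with norms $\|\cdot\|_p$. The standard basis of $l_2$ is $\{e_n\}$, and $|S|$ is the Lebesgue measure of $S$. We write $y=\im z$, $\Omega=\{|z|<R\}$ and $\Omega_+=\Omega\cap\C_+$. For two-dimensional vectors, $\xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1$. Positive constants $c,C$ may change from line to line.

\section{Preliminaries}\label{s:pre}

\subsection{Sturm--Liouville operators with a measure as the weight}\label{ss:SL}

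Let $\Delta_n=[x_{n-1},x_n]$. We use three measures of mass $d_n$ on $\Delta_n$: Lebesgue measure and the \emph{Simpson} and \emph{trapezoid} measures
\[
\frac{d_n}6\big(\delta_{x_{n-1}}+4\delta_{(x_{n-1}+x_n)/2}+\delta_{x_n}\big),\qquad \frac{d_n}2\big(\delta_{x_{n-1}}+\delta_{x_n}\big).
\]
Choose one of them, $\mu_n$, for each $n$, and let $\mu$ be the restriction of $\sum\mu_n$ to $(0,\infty)$. For continuous $f$ consider the distributional equation
\begin{equation}\label{eq}
-f''+\sum_n\alpha_nf(x_n)\delta_{x_n}=g\mu\qquad\text{on }(0,\infty).
\end{equation}
Let $A_\mu$ be the closure in $L^2(\mu)$ of the operator $f\mapsto g$ defined on compactly supported $f$ with $f(0)=0$ and $g\in L^2(\mu)$. If every $\mu_n$ is Lebesgue measure, then $A_\mu=\rH$. If $\mu$ is atomic, then $f$ is linear between the atoms. In the basis of normalized indicators of the atoms, $A_\mu=J$ when every $\mu_n$ is the Simpson measure, and $A_\mu=2B$ when every $\mu_n$ is the trapezoid measure.

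Weyl's theory applies to $A_\mu$; see \cite{ET}. The operator is self-adjoint unless all solutions of \eqref{eq} with $g=0$ lie in $L^2(\mu)$. Suppose that it is self-adjoint. Its domain then consists of all $f\in L^2(\mu)$ with $f(0)=0$ and $g\in L^2(\mu)$. Let $f_1,f_2$ solve \eqref{eq} with $g=zf$ and have Cauchy data $(0,1)$ and $(1,0)$ at the origin. The Weyl function $M$ is defined by $f_2+Mf_1\in L^2(\mu)$, and the Green function equals $f_1(f_2+Mf_1)$ on the diagonal. The absolutely continuous part of $A_\mu$ is unitarily equivalent to multiplication by $E$ in $L^2(\Sigma_\ac(A_\mu),dE)$, where
\[
\Sigma_\ac(A_\mu)=\{E\in\R:\ 0<\im M(E+\I0)<\infty\}.
\]
The spectral measures in the Parseval identities for $f_1$ and $f_2$ have densities $\pi^{-1}\im M(E+\I0)$ and $\pi^{-1}\im(-1/M(E+\I0))$.

\subsection{Boundary values and perturbations}\label{ss:bv}

If $f$ is holomorphic in $\Omega_+$ and $\im f\ge0$, then $f$ has finite nontangential limits a.e.\ on $(-R,R)$. For a compact $S\subset(-R,R)$ and $z_0\in\Omega_+$, the Poisson representation gives
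\begin{equation}\label{fatou}
\int_S\im f(E+\I0)\,dE\le C(S,z_0)\im f(z_0).
\end{equation}
By the Luzin--Privalov theorem, a holomorphic function in $\Omega_+$ with nontangential limit zero on a subset of $(-R,R)$ of positive measure vanishes identically. See \cite{Koo} for these facts.

Two unitary operators with compact difference have the same essential spectrum. If the difference is in $\mathfrak S_1$, their absolutely continuous parts are unitarily equivalent (the Birman--Krein theorem, see \cite{Yaf}). For the properties of Fredholm determinants we refer to \cite{Sim}.

\section{Jacobi matrices depending on the spectral parameter}\label{s:pen}

\begin{definition}\label{d:pen}
A \emph{pencil} on $\Omega$ is a function $L(z)=B-F(z)$ with the following properties. The operator $B$ is a self-adjoint minimal Jacobi operator with real entries. The function $F$ is holomorphic and bounded in norm on $\Omega$. The matrix $F(z)$ is tridiagonal, equals its transpose, and is real for real $z$. Finally, the entries $a_n(z):=-L_{n,n+1}(z)$ do not vanish, and
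\[
cy\le\im F(z)\le Cy\quad(z\in\Omega_+),\qquad c\le|a_n(z)/a_n(0)|\le C\quad(z\in\Omega,\ n\in\N).
\]
\end{definition}

For $z\in\Omega_+$ put $G=L^{-1}$, $u=Ge_1$ and $m=u_1$. Since $\im G=G^*(\im F)G$,
\begin{equation}\label{basic}
\|G\|\le C/y,\qquad cy\|u\|^2\le\im m\le Cy\|u\|^2 .
\end{equation}
The first bound also holds for all finite sections of $L$. Let $\Sigma(L)$ be the set of $E\in(-R,R)$ at which $m$ has a finite nontangential limit with positive imaginary part. Such sets are compared up to null sets.

Deleting the first $k$ rows and columns of $L$ gives a pencil $L_k$, with inverse $G_k$ and function $m_k$. We have
\begin{equation}\label{strip}
1/m_{k-1}=L_{kk}-a_k^2m_k ,
\end{equation}
so $\Sigma(L_k)=\Sigma(L)$. Let $p$ be the solution of $(Lp)_n=0$, $n\ge1$, with $p_1=1$. Let $q$ be the solution of $(Lq)_n=0$, $n\ge2$, with $q_1=0$ and $q_2=1/a_1$. Then
\begin{equation}\label{green}
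p_{n+1}=\frac{\det L_{[1,n]}}{a_1\cdots a_n},\qquad u=mp-q,\qquad G_{jl}=G_{lj}=p_ju_l\quad(j\le l),
\end{equation}
where $L_{[1,n]}$ is the section with indices $1,\dots,n$.

\subsection{Growth of solutions}

\begin{lemma}\label{l:growth}
Let $L$ be a pencil. For a.e.\ $E\in\Sigma(L)$ there are $C,\rho>0$ such that
\[
\sum_{j\le n}\big(|p_j(z)|^2+|q_j(z)|^2\big)\le Cn\,e^{Cn|z-E|},\qquad n\in\N,\quad|z-E|\le\rho .
\]
\end{lemma}

\begin{proof}
The sequence $(a_1q_{j+1})_{j\ge1}$ is the solution $p$ of the pencil $L_1$. So it suffices to estimate $\cK_n=\sum_{j\le n}|p_j|^2$, and we may restrict $E$ to a compact set $S\subset\Sigma(L)$ on which $\im m(E+\I0)\ge c$. Fix $z_0=\I R/2$.

For a finite sequence $v$, \eqref{green} gives $\im(G(E+\I0)v,v)=\im m(E+\I0)\,|\sum v_jp_j(E)|^2$. Hence, by \eqref{fatou} and \eqref{basic},
\begin{equation}\label{bessel}
\int_S\Big|\sum v_jp_j(E)\Big|^2dE\le C_0\|v\|^2 .
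\end{equation}
The matrices $L_{[1,n]}(z)L_{[1,n]}(z_0)^{-1}$ are bounded uniformly in $n$ and $z\in\Omega$, because $F$ is bounded. By \eqref{green}, $\cK_n(z)\le C^n\cK_n(z_0)$.

Let $\lambda$ be large and $N\in\N$. Consider the continuous subharmonic function
\[
U(z)=\max_{n\le N}\frac1n\log^+\frac{\cK_n(z)}{100\,C_0\lambda n}.
\]
It satisfies $U\le U(z_0)+C$ in $\Omega$. Apply the Riesz representation to $U-U(z_0)-C\le0$. Keep the part $\nu$ of the Riesz measure lying in a smaller disc that contains $S$ and $z_0$, and estimate the other terms by Harnack's inequality. In a $\rho$-neighbourhood of $S$ this gives
\[
U(z)=\int\log|z-\zeta|\,d\nu(\zeta)+U_0(z),\qquad \nu(\C)\le C_1,\quad|\nabla U_0|\le C_1 ,
\]
with $\rho$ and $C_1$ independent of $\lambda$ and $N$. Take $\lambda\ge\max(C_1,1/\rho)$. Call $E\in S$ \emph{good} if
\[
\nu(\{|\zeta-E|<r\})\le\lambda r\quad(r>0),\qquad |S\cap(E-r,E+r)|\ge\tfrac32r\quad(0<r\le1/\lambda).
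\]
By Vitali's covering lemma, the first condition fails on a set of measure at most $10C_1/\lambda$. With the density theorem, this shows that the points which are not good have measure at most $\epsilon(\lambda)$, where $\epsilon(\lambda)\to0$ as $\lambda\to\infty$ and $\epsilon(\lambda)$ does not depend on $N$. For good $E$ and complex $w$ with $|w|\le\rho$,
\begin{equation}\label{second}
U(E+w)+U(E-w)-2U(E)\le\int\log\Big(1+\frac{|w|^2}{|E-\zeta|^2}\Big)d\nu(\zeta)+2C_1|w|\le6\lambda|w| .
\end{equation}
Here we used $\int_0^\infty\log(1+|w|^2/r^2)\,dr=\pi|w|$.

We claim that $U(E)=0$ at good points. Otherwise choose $n$ at which the maximum is attained, and put
\[
Q(z)=\cK_n(E)^{-1/2}\sum_{j\le n}p_j(E)p_j(z),\qquad f(w)=Q(E+w)Q(E-w).
\]
Then $f(0)=\cK_n(E)$ and $|Q|^2\le\cK_n$. So \eqref{second} gives $|f(w)|\le e^3f(0)$ for $|w|\le1/(\lambda n)$. By the Schwarz lemma, $|f(w)|\ge f(0)/2$ for $|w|\le r:=1/(50\lambda n)$. The set of $w\in(-r,r)$ for which both $E\pm w$ lie in $S$ has measure at least $r$. Integrating $|f|$ over it and using \eqref{bessel}, we get $r\cK_n(E)/2\le C_0$. Thus $\cK_n(E)\le100\,C_0\lambda n$, which contradicts $U(E)>0$.

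Since $U\ge0$, \eqref{second} now gives $U(E+w)\le6\lambda|w|$. Therefore
\[
\cK_n(E+w)\le100\,C_0\lambda n\,e^{6\lambda n|w|},\qquad n\le N,\quad|w|\le\rho .
\]
The set of $E\in S$ where this fails increases with $N$ and has measure at most $\epsilon(\lambda)$. Let $N\to\infty$ and then $\lambda\to\infty$.
\end{proof}

\subsection{Stability of the set $\Sigma(L)$}

The perturbation in the next theorem need not be of trace class. We apply it with both signs, so that the divergent traces cancel.

\begin{theorem}\label{t:pen}
Let $L$ and $L^\pm=L\pm V$ be pencils on $\Omega$. Suppose that
\[
|V_{jl}(z)|\le C/j,\qquad|V_{j,j+1}(z)|\le C|a_j(z)|/j,\qquad z\in\Omega,\quad j,l\in\N .
\]
Then $\Sigma(L)\subset\Sigma(L^+)$ up to a null set.
\end{theorem}

\begin{proof}
\textbf{1.} Objects related to $L^\pm$ carry the superscript $\pm$, and $V_k=L_k^+-L_k$. Since $V\in\mathfrak S_2$, the determinants
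\[
D_k(z)=\det\big(I-(V_kG_k)^2\big),\qquad k\ge0,
\]
are holomorphic in $\Omega_+$. They have no zeros, because
\begin{equation}\label{inv}
(I\pm V_kG_k)^{-1}=I\mp V_kG_k^\pm .
\end{equation}
For $k\ge1$ we have the identity
\begin{equation}\label{ident}
D_0\,u_k^+u_k^-=D_k\,u_k^2\prod_{j<k}\frac{a_j^+a_j^-}{a_j^2}.
\end{equation}
For the sections with indices $1,\dots,N$ it follows from Cramer's rule, which gives
\[
u_k=a_1\cdots a_{k-1}\det L_{[k+1,N]}/\det L_{[1,N]} .
\]
The inverses of the sections are uniformly bounded, and finite sequences form a core for $B$. Hence these inverses and their adjoints converge strongly as $N\to\infty$. Their products with the sections of $V$ then converge in $\mathfrak S_2$, and \eqref{ident} follows.

The factors $a_j^+a_j^-/a_j^2=1-V_{j,j+1}^2/a_j^2$ do not vanish and are $1+O(j^{-2})$. So the product in \eqref{ident} is bounded away from zero, uniformly in $k$ and locally uniformly in $\Omega$.

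\textbf{2.} Fix $E\in\Sigma(L)$ as in Lemma \ref{l:growth}. Let $z$ be close to $E$ and lie in a fixed Stolz angle at $E$. Constants may depend on $E$ and on the angle. By \eqref{basic}, $c/y\le\|u\|^2\le C/y$. By \eqref{green} and the lemma, $\sum_{k\le n}|u_k|^2\le Cne^{Cny}$. Hence there is $\varepsilon>0$ such that
\begin{equation}\label{tail}
\sum_{k>\varepsilon/y}|u_k|^2\ge c/y .
\end{equation}

\textbf{3.} We show that $|D_k(z)|\ge c$ for $k>\varepsilon/y$. The block $(G_{il})_{i\le j\le l}$ has rank one, and the square of its norm is $\cK_j\sum_{l\ge j}|u_l|^2$. This is at most $C/y^2$. Since also $\|u\|^2\le C/y$, we obtain
\[
g_j:=\sum_{l\ge j}|G_{jl}|^2=|p_j|^2\sum_{l\ge j}|u_l|^2\le\frac C{y^2}\,\frac{y(\cK_j-\cK_{j-1})}{1+y\cK_j},\qquad \cK_0:=0 .
\]
Summation and Lemma \ref{l:growth} give
\[
\sum_{j\le n}g_j\le Cy^{-2}\log(1+y\cK_n)\le Cn/y,\qquad n\in\N .
\]
By the symmetry of $G$ and summation over dyadic ranges of $j$,
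\[
\sum_{j,l>k}j^{-2}|G_{jl}|^2\le2\sum_{j>k}j^{-2}g_j\le\frac C{ky}.
\]
The matrix $G_k$ differs from $(G_{jl})_{j,l>k}$ by an operator of rank at most one and of norm at most $C/y$. Also $\|V_k\|\le C/k$. Therefore $\|V_kG_k\|_2\le C$ for $k>\varepsilon/y$.

For such $k$ the eigenvalues $\kappa$ of $V_kG_k$ satisfy $\sum|\kappa|^2\le C$. By \eqref{inv} and \eqref{basic} they also satisfy $|1\pm\kappa|\ge c$. Hence
\[
|D_k|=\prod|1-\kappa^2|\ge\exp\Big(-C\sum|\kappa|^2\Big)\ge c .
\]

\textbf{4.} Combining this with \eqref{basic}, \eqref{ident} and \eqref{tail}, we get
\[
(\im m^+\,\im m^-)^{1/2}\ge cy\sum_{k>\varepsilon/y}|u_k^+u_k^-|\ge\frac c{|D_0(z)|}.
\]
Both $m^\pm$ have finite nontangential limits almost everywhere. So $1/D_0$ has nontangential limit zero at a.e.\ point of $\Sigma(L)\setminus\Sigma(L^+)$. By the Luzin--Privalov theorem this set is null.
\end{proof}

\section{The operators $\rH_{X,\alpha}$ and $J_{X,\alpha}$}\label{s:main}

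In this section each $\mu_n$ is either Lebesgue measure or the Simpson measure.

\subsection{Parametrization of the operator $A_\mu$}

For a sequence $u$ let $\Phi u$ be the continuous function that is linear on each $\Delta_n$, vanishes at $0$, and equals $u_n/r_n$ at $x_n$. Simpson's rule is exact for quadratic polynomials. So a linear function with end values $a,b$ has squared norm $\frac{d_n}3(|a|^2+\operatorname{Re}a\bar b+|b|^2)$ in $L^2(\mu_n)$ for both choices of $\mu_n$. Consequently, for $\Phi:l_2\to L^2(\mu)$ the matrix $W=\Phi^*\Phi$ does not depend on $\mu$, and
\begin{equation}\label{W}
\tfrac16\le W\le\tfrac12 .
\end{equation}

Let $K^{(n)}$ be the integral operator in $L^2(\mu_n)$ whose kernel is the Dirichlet Green function of $-d^2/dx^2$ on $\Delta_n$. For Lebesgue measure its eigenvalues are $d_n^2/(\pi j)^2$, $j\in\N$. For the Simpson measure its only nonzero eigenvalue is $d_n^2/6$. In both cases $K^{(n)}\ge0$ and $\tr K^{(n)}=d_n^2/6$. The kernels vanish at the points of $X$, so together these blocks define a bounded operator $K=K_\mu\ge0$ in $L^2(\mu)$. Put
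\begin{equation}\label{F}
F_\mu(z)=z\Phi^*(I-zK)^{-1}\Phi=zW+z^2\Phi^*K(I-zK)^{-1}\Phi .
\end{equation}
This matrix is tridiagonal and equals its transpose. Moreover, $\im F_\mu(z)=y\,\Phi^*|I-zK|^{-2}\Phi$.

\begin{lemma}\label{l:res}
The operator $A_\mu$ is self-adjoint if and only if $B$ is. In that case, for $z\in\C_+$,
\begin{equation}\label{res}
(A_\mu-z)^{-1}=K(I-zK)^{-1}+(I-zK)^{-1}\Phi\,(B-F_\mu(z))^{-1}\Phi^*(I-zK)^{-1}.
\end{equation}
Furthermore, $((B-F_\mu(z))^{-1}e_1,e_1)$ is $r_1^2$ times the Green function of $A_\mu$ at $(x_1,x_1)$.
\end{lemma}

\begin{proof}
Let $g\in L^2(\mu)$ and $f(0)=0$. Equation \eqref{eq} holds inside all $\Delta_n$ exactly when $f=Kg+\Phi u$ for some sequence $u$. Testing with $\Phi e_n$ shows that it holds also at $x_n$ exactly when $(Bu)_n=(\Phi^*g)_n$. By the computation leading to \eqref{W}, $f\in L^2(\mu)$ if and only if $u\in l_2$.

In the same way, solutions with $g=0$ and arbitrary $f(0)$ correspond to solutions of $(Bu)_n=0$, $n\ge2$, and square summability is preserved. Weyl's alternative gives the first claim.

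Now put $g=zf+v$. The two relations become
\[
f=(I-zK)^{-1}(Kv+\Phi u),\qquad(B-F_\mu(z))u=\Phi^*(I-zK)^{-1}v .
\]
Since $\im F_\mu(z)$ is positive definite, $B-F_\mu(z)$ is boundedly invertible, and \eqref{res} follows. If the source $v\mu$ is replaced by $\delta_{x_1}$, the second relation becomes $(B-F_\mu(z))u=e_1/r_1$. As $f(x_1)=u_1/r_1$, this proves the last claim.
\end{proof}

\subsection{Resolvent comparability}

For each Simpson interval choose an isometry $\iota_n:L^2(\mu_n)\to L^2(\Delta_n)$ that fixes linear functions. It exists because the two scalar products agree on such functions. For Lebesgue intervals let $\iota_n=I$. Together these maps give an isometry $\iota:L^2(\mu)\to L^2(\R_+)$ which does not depend on $\alpha$. For admissible $\alpha$ put $\mathcal R_\mu=\iota(A_\mu-\I)^{-1}\iota^*$.

\begin{proposition}\label{p:comp}
Let $\alpha$ be admissible and let $\mu_n=\mu_n'$ for $n\notin\mathcal N$. Then
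\[
\|\mathcal R_\mu-\mathcal R_{\mu'}\|_p\le C(d^*)\,\big\|(d_n^2)_{n\in\mathcal N}\big\|_{l_p},\qquad1\le p\le\infty .
\]
If $d_n\to0$, then $\sigma_\ess(A_\mu)=\sigma_\ess(A_{\mu'})$. If $\sum_{n\in\mathcal N}d_n^2<\infty$, then the absolutely continuous parts of $A_\mu$ and $A_{\mu'}$ are unitarily equivalent.
\end{proposition}

\begin{proof}
The operator $\iota\Phi$ does not depend on $\mu$. So $\mathcal R_\mu$ is given by \eqref{F} and \eqref{res} in $L^2(\R_+)$, with $K$ replaced by $\widetilde K_\mu=\bigoplus\iota_nK^{(n)}\iota_n^*$. By the resolvent identity, $\mathcal R_\mu-\mathcal R_{\mu'}$ is a finite sum of terms $T_1(\widetilde K_\mu-\widetilde K_{\mu'})T_2$. The norms of $T_1,T_2$ are bounded in terms of $d^*$, since $\im F_\mu(\I)\ge c(d^*)$.

The $n$th block of $\widetilde K_\mu-\widetilde K_{\mu'}$ has trace norm at most $d_n^2/3$ and vanishes for $n\notin\mathcal N$. This gives the estimate, and it gives compactness if $d_n\to0$. Finally, $I+2\I\mathcal R_\mu$ is unitarily equivalent to the orthogonal sum of the Cayley transform of $A_\mu$ and an identity operator. The remaining claims follow from Subsection \ref{ss:bv}.
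\end{proof}

\subsection{Semiboundedness, discreteness and the essential spectrum}

\begin{proposition}\label{p:old}
The operators $\rH_{X,\alpha}$ and $J_{X,\alpha}$ have equal deficiency indices and are lower semibounded simultaneously. For admissible $\alpha$, their spectra are discrete simultaneously.
\end{proposition}

\begin{proof}
The deficiency indices are $0$ or $1$, so they are equal by Lemma \ref{l:res}.

Let $A_\mu=J$. Write a finitely supported $f\in L^2(\mu)$ as $\Phi u+\sum v_n$, where $v_n$ is supported at the midpoint of $\Delta_n$. Then
\[
(Jf,f)=(Bu,u)+\sum6d_n^{-2}\|v_n\|^2,\qquad\|u\|^2\le6\|f\|^2 .
\]
Together with \eqref{W}, this shows that $J$ is lower semibounded exactly when $B$ is. By \cite{KM10}, the latter holds exactly when $\rH$ is lower semibounded.

If $d_n\to0$, the last claim follows from Proposition \ref{p:comp}. Otherwise the spectrum of $\rH$ is not discrete by \cite{KM10}. Neither is that of $J$, because $\|Je_{2n-1}\|\le6\sqrt3\,d_n^{-2}$ is bounded along a subsequence.
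\end{proof}

\begin{theorem}\label{t:ess}
The equality $\sigma_\ess(\rH_{X,\alpha})=\sigma_\ess(J_{X,\alpha})$ holds for all admissible $\alpha$ if and only if $d_n\to0$.
\end{theorem}

\begin{proof}
Sufficiency is contained in Proposition \ref{p:comp}. Let $d=\limsup d_n>0$ and take $\alpha_n=nr_n^2$. This $\alpha$ is admissible, since $\sum d_n^2=\infty$ implies self-adjointness \cite{KM10}. We have $B\ge\diag(n)$, so the second term in \eqref{res} is compact. Hence $\min\sigma_\ess(A_\mu)=1/\max\sigma_\ess(K_\mu)$. This number is $\pi^2/d^2$ for $\rH$ and $6/d^2$ for $J$.
\end{proof}

\subsection{Absolutely continuous spectrum}

\begin{theorem}\label{t:ac}
Assume \eqref{cond}. Then for every admissible $\alpha$ the absolutely continuous parts of $\rH_{X,\alpha}$ and $J_{X,\alpha}$ are unitarily equivalent.
\end{theorem}

\begin{proof}
Condition \eqref{cond} implies $d_n\to0$. Let $\mu_n$ be the Simpson measure if $d_n^2>C/n$, and Lebesgue measure otherwise. By Proposition \ref{p:comp} we may replace $\rH$ by $A_\mu$. Write $J=A_{\mu'}$, $F=F_\mu$ and $F'=F_{\mu'}$. We must show that $\Sigma_\ac(A_\mu)=\Sigma_\ac(A_{\mu'})$ up to a null set.

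Fix $R$ and choose $k$ so that $Rd_n^2\le1/10$ for $n>k$. Delete the first $k$ rows and columns of $B$, $W$, $F$ and $F'$, keeping the same letters. The remaining entries of $F$ and $F'$ involve only the intervals $\Delta_n$ with $n>k$. For these $n$ and $z\in\Omega$ we have $\|zK^{(n)}\|\le1/60$. By \eqref{F}, both $F$ and $F'$ satisfy
\[
0.9\,yW\le\im F(z)\le1.1\,yW\quad(z\in\Omega_+),\qquad |F_{n,n+1}(z)|\le\tfrac12Rd_{n+1}^2|B_{n,n+1}|\quad(z\in\Omega).
\]
Put $L=B-F$, $L'=B-F'$ and $V=L'-L$. These bounds show that $L-V$, $L$, $L'$ and $L'+V$ are pencils on $\Omega$.

The term $zW$ in \eqref{F} cancels in $V$, and only intervals with $d_n^2\le C/n$ contribute to $V$. Hence $|V_{jl}|\le C/j$ and $|V_{j,j+1}|\le C|B_{j,j+1}|/j$. Applying Theorem \ref{t:pen} to $L$ and to $L'$, we obtain $\Sigma(L)=\Sigma(L')$.

By Lemma \ref{l:res}, the function $m$ of the untruncated matrix $B-F_\mu$ satisfies
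\[
\im m(E+\I0)=r_1^2f_1(x_1,E)^2\im M(E+\I0).
\]
The first $k$ relations \eqref{strip} remain valid for this matrix, with real meromorphic coefficients and $a_j\not\equiv0$. Therefore $\Sigma(L)=\Sigma_\ac(A_\mu)\cap(-R,R)$ up to a null set, and likewise for $L'$. Since $R$ is arbitrary, the theorem follows.
\end{proof}

\begin{corollary}\label{c:all}
Let $x_n\uparrow\infty$ be arbitrary, with $d^*=\infty$ allowed, and let $\alpha$ be admissible. Put $X'=X\cup\{\log j:\ j\ge2\}$, and extend $\alpha$ by zero to a sequence $\alpha'$ on $X'$. Then $\rH_{X,\alpha}$ and $J_{X',\alpha'}$ have the same essential spectrum and unitarily equivalent absolutely continuous parts.
\end{corollary}

\begin{proof}
We have $\rH_{X,\alpha}=\rH_{X',\alpha'}$, and the gaps of $X'$ are square summable.
\end{proof}

\section{The essential spectrum of $B_{X,\alpha}$}\label{s:B}

\begin{theorem}\label{t:Bess}
Let $d_n\to0$ and let $\Lambda,\Lambda'\subset\R$ be closed. There is an admissible $\alpha$ with $\sigma_\ess(\rH_{X,\alpha})=\Lambda$ and $\sigma_\ess(B_{X,\alpha})=\Lambda'$ if and only if
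\begin{equation}\label{pairs}
\Lambda\subset[2,6]\cdot\Lambda',\qquad\Lambda'\subset[\tfrac16,\tfrac12]\cdot\Lambda .
\end{equation}
\end{theorem}

\begin{proof}
Put $\widehat B=W^{-1/2}BW^{-1/2}$. Since $K$ is compact, \eqref{res} shows that $(\rH-\I)^{-1}-\Phi(B-\I W)^{-1}\Phi^*$ is compact. As $\Phi W^{-1/2}$ is an isometry,
\begin{equation}\label{fred}
\sigma_\ess(\rH)=\sigma_\ess(\widehat B)=\{\lambda:\ B-\lambda W\text{ is not Fredholm}\}.
\end{equation}

\emph{Necessity.} Suppose that $[\frac16,\frac12]\cdot\lambda$ does not meet $\sigma_\ess(B)$. Then the distance from $\lambda/3$ to $\sigma_\ess(B)$ exceeds $|\lambda|/6\ge\|\lambda W-\lambda/3\|$. So $B-\lambda W$ is Fredholm, which proves the first inclusion. The second follows in the same way from $B-\lambda=W^{1/2}(\widehat B-\lambda W^{-1})W^{1/2}$ and $\|W^{-1}-4\|\le2$.

\emph{Sufficiency.} Cut $\R_+$ at points of $X$ into segments of lengths $\ell_j\to0$. Do this so that each segment contains at least two gaps and its largest gap is $o(\ell_j)$. On the $j$th segment take $\psi_j=\Phi v_j$ vanishing at the ends, with values $\pm1$ at the interior points of $X$. Let the signs be constant on an initial part of the segment and alternate on the rest. By varying that part we can make
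\[
\theta_j=\|v_j\|^2/(Wv_j,v_j)
\]
equal to any given number in $[2,6]$, up to a uniform error $o(1)$.

Let $B_j$ be the section of $B$ that corresponds to the interior points of the segment. Given $\lambda_j\in\R$, choose the strengths at these points so that $B_jv_j=\lambda_jv_j$. Let $\lambda_j+\kappa$ be another eigenvalue of $B_j$, and write its real eigenvector as the pointwise product $v_jg$. Then
\[
\epsilon_n\frac{g_n-g_{n-1}}{d_n}-\epsilon_{n+1}\frac{g_{n+1}-g_n}{d_{n+1}}=\kappa r_n^2g_n,\qquad\epsilon_n=\psi_j(x_{n-1})\psi_j(x_n).
\]
Here $\epsilon_n=0$ on the two end gaps and $\epsilon_n=\pm1$ on the others. Summation gives $|g_n-g_{n-1}|\le2d_n\ell_j|\kappa|\max|g|$ on the latter. By orthogonality $g$ changes sign, so $|\kappa|\ge1/(2\ell_j^2)$.

By \eqref{pairs} we can arrange that the finite limit points of $\lambda_j$ form $\Lambda'$ and those of $\theta_j\lambda_j$ form $\Lambda$. To do so, take a sequence in $\{(\lambda,\theta)\in\Lambda'\times[2,6]:\theta\lambda\in\Lambda\}$ that accumulates at every point of this set. Repeat its terms so often that $\lambda_j\ell_j^2\to0$ and that $\lambda_j$ times the error in $\theta_j$ tends to zero. If both sets are empty, let $\lambda_j\to\infty$ equally slowly.

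It remains to choose the strengths at the cut points. Separate these coordinates from the others. On finite sequences,
\[
B=\mat{\bigoplus B_j}{Z}{Z^*}{D}=T^*\mat{\bigoplus B_j-ZD^{-1}Z^*}00{D}T,\qquad T=\mat I0{D^{-1}Z^*}I .
\]
The matrix $Z$ does not depend on $\alpha$, and the diagonal matrix $D$ is at our disposal. Let $D$ grow so fast that $D^{-1}$, $D^{-1}Z^*$ and $ZD^{-1}Z^*$ are compact. Both $T$ and $T^{-1}$ preserve finite sequences. Hence $B$ is self-adjoint, and
\[
(B-\I)^{-1}-\sum_j(\lambda_j-\I)^{-1}P_j\quad\text{is compact},
\]
where $P_j$ is the orthogonal projection onto $\C v_j$. This gives $\sigma_\ess(B)=\Lambda'$.

It also shows that $B-\lambda W$ is Fredholm exactly when $I-(\lambda W-\I)\sum(\lambda_j-\I)^{-1}P_j$ is. The latter operator is the identity on the orthogonal complement of the vectors $v_j$. Since $W$ is tridiagonal, its compression to their closed span is diagonal, with entries $(\lambda_j-\lambda/\theta_j)/(\lambda_j-\I)$. By \eqref{fred}, $\sigma_\ess(\rH)=\Lambda$.
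\end{proof}

\section{Operators with different absolutely continuous spectra}\label{s:ex}

In the next three subsections $d_n\to0$ and all $\mu_n$ are of the same kind. Thus $A_\mu$ is $\rH$, $J$ or $2B$. The letter $\nu$ stands for one of the two atomic measures.

\subsection{Reduction to finite blocks}

A \emph{block} is a segment $[x_a,x_b]$ together with strengths $\alpha_a,\dots,\alpha_b$. Its transfer matrix is the ordered product of the jump matrices at $x_a,\dots,x_b$ and of the transfer matrices of $-f''=zf\mu_n$ across $\Delta_n$, $a<n\le b$. The latter include the atoms of $\mu_n$ at both ends of $\Delta_n$. For $z>0$ we denote by $T_\mu(z)$ this matrix in the coordinates $(f,f'/\sqrt z)$. For Lebesgue measure we write $T(z)$.

A segment is \emph{free} if $\alpha$ vanishes on it. For a free segment of length $t$,
\[
T(z)=\Rot(t\sqrt z),\qquad \Rot(\theta):=\mat{\cos\theta}{\sin\theta}{-\sin\theta}{\cos\theta}.
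\]
On free segments of bounded length that move to infinity, the solutions for $\nu$ and their derivatives approach those for Lebesgue measure. This is uniform for bounded $z$ and bounded Cauchy data. It follows by comparing the Volterra equations, because $\nu_n(\Delta_n)=d_n\to0$.

\begin{lemma}\label{l:glue}
Suppose that for every compact interval $\mathcal I\subset(0,\infty)$ and every $\delta\in(0,1)$ there are blocks, arbitrarily far from the origin, such that
\begin{equation}\label{block}
\|T(z)\|\le1+\delta,\qquad\|T_\nu(z)\|\ge1/\delta
\end{equation}
for all $z\in\mathcal I$ outside a set of measure at most $\delta$. Then there is an admissible $\alpha$ with $\sigma_\ac(\rH)=[0,\infty)$ and $\sigma_\ac(A_\nu)=\emptyset$.
\end{lemma}

\begin{proof}
For $j=2,3,\dots$ choose successive blocks with $\mathcal I=[1/j,j]$ and $\delta=2^{-j}$. Separate them by free segments whose lengths tend to infinity. On a free segment of length one, two real solutions at $z=0$ with Wronskian one are linear. The sum of their squared norms there is at least an absolute constant. So $\alpha$ is admissible.

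Keep only the blocks up to the $j$th. The resulting Hamiltonian has spectral density
\[
\frac1\pi\,\frac{\sqrt E}{Ef_1^2+(f_1')^2},\qquad E>0,
\]
where $f_1$ is evaluated just after the last block. By \eqref{block} and the Borel--Cantelli lemma, for a.e.\ $E>0$ these densities stay bounded away from zero as $j\to\infty$. The spectral measures converge vaguely to that of $\rH$, since $\rH$ is in the limit point case. By Fatou's lemma, $\Sigma_\ac(\rH)$ contains a.e.\ $E>0$.

Now let $\mu$ be Lebesgue measure or $\nu$. Let $S\subset\Sigma_\ac(A_\mu)\setminus\{0\}$ be a compact set on which both spectral densities from Subsection \ref{ss:SL} are bounded away from zero. Parseval's identities give, for compactly supported $\varphi$,
\[
\int_S\Big|\int\varphi f_i(\cdot,E)\,d\mu\Big|^2dE\le C\|\varphi\|^2_{L^2(\mu)},\qquad i=1,2 .
\]
Let $x\in X$ be far from the origin and adjoin a free segment of length one. Take for $\varphi$ the indicators of two consecutive intervals of a small fixed length in this segment, starting at $x$. For $E\in S$ the two integrals bound the Cauchy data of $f_i$ at $x$ on that side, with a uniform constant. Hence these data are bounded in $L^2(S)$, uniformly in $x$.

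By the Cauchy--Schwarz inequality, the transfer matrices between any two such points are bounded in $L^1(S)$. Long free segments then force $|S\cap(-\infty,0)|=0$. For $\mu=\nu$, the second inequality in \eqref{block} forces $|S\cap(0,\infty)|=0$ as well. Sets $S$ of this kind exhaust $\Sigma_\ac(A_\mu)$ up to a null set, which completes the proof.
\end{proof}

\begin{lemma}\label{l:rand}
Let $Q:\mathcal I\to SL_2(\R)\setminus SO(2)$ be continuous and let $\delta>0$. There are $\Gamma_0>0$ and $k\in\N$ with the following property. For any continuous real functions $\Theta,g$ on $\mathcal I$ with $|g|\ge\Gamma_0$ there is $\omega\in[0,1]^k$ such that
\[
\|Q\,\Rot(\Theta+\omega_kg)\cdots Q\,\Rot(\Theta+\omega_1g)\|\ge2/\delta
\]
on $\mathcal I$ outside a set of measure at most $\delta/2$.
\end{lemma}

\begin{proof}
Let $v$ be a unit vector. The mean of $\|Q\Rot(\theta)v\|^{-2}$ over a period is $1$, because $Q$ preserves area. This function of $\theta$ is not constant. So the mean of $\|Q\Rot(\theta)v\|^{-1}$ is at most some $\rho<1$, uniformly on $\mathcal I$. Therefore
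\[
\int_0^1\|Q\Rot(\Theta+\omega g)v\|^{-1}d\omega\le\rho(1+2\pi/\Gamma_0)=:\rho_1 ,
\]
and $\rho_1<1$ for large $\Gamma_0$. Integrate successively in $\omega_k,\dots,\omega_1$ and then in $z$. For some $\omega$, the reciprocal of the norm of the product has integral at most $|\mathcal I|\rho_1^k$ over $\mathcal I$. Choose $k$ with $|\mathcal I|\rho_1^k\le\delta^2/4$ and apply Chebyshev's inequality.
\end{proof}

\subsection{Chains of cells}

We prescribe strengths through the solutions at zero energy. Let $Y$ be a continuous $\R^2$-valued function, linear on each $\Delta_n$, with
\begin{equation}\label{wedge}
Y(x_{n-1})\wedge Y(x_n)=d_n .
\end{equation}
Then $Y\wedge Y'=1$. So the jump of $Y'$ at $x_n$ equals $\alpha_nY(x_n)$ for a unique real $\alpha_n$. Let $f$ solve \eqref{eq} with these strengths and $g=zf$. The vector $Z=f'Y-fY'$ satisfies
\begin{equation}\label{can}
f=Z\wedge Y,\qquad f'=Z\wedge Y',\qquad dZ=-z\,(Z\wedge Y)\,Y\,d\mu .
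\end{equation}

Fix $h>0$ and real numbers $q_1,\dots,q_N$. Starting from $\xi_0,\eta_0\in\R^2$ with $\xi_0\wedge\eta_0=1$, put
\[
\xi_j=\xi_{j-1}+h\eta_{j-1},\qquad\eta_j=\eta_{j-1}+q_j\xi_j .
\]
Then $\xi_j\wedge\eta_j=1$ and $\xi_{j-1}\wedge\xi_j=h$. A \emph{chain} is a block $[x_a,x_b]$ made of one initial gap, $N$ consecutive \emph{cells}, and one final gap. A cell of type 1 consists of two gaps, and a cell of type 2 consists of three. Let $d$ be the largest gap of the chain. Cells of type 2 will be used only when all gaps equal $d(1+o(1))$.

On the $j$th cell, of type $i$, let $\psi_j$ be continuous, linear on each gap, zero at the ends, and positive at the first interior point. For type 2 let the ratio of the second interior value to the first be a fixed real number $\vartheta$ with
\begin{equation}\label{sigma}
\sigma:=\vartheta+1/\vartheta=-41/10 .
\end{equation}
Normalize $\psi_j$ by $\int\psi_j^2dx=h+c_id^2$. The real constants $c_i=c_i(h)$ will be chosen in Lemma \ref{l:trace}; until then their values do not matter.

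Define $Y$, and with it the strengths, as follows.
\begin{itemize}
\item Put $Y(x_a)=\xi_0$, $Y'(x_a-)=\eta_0$, $Y(x_b)=\xi_{N+1}$ and $Y'(x_b+)=\eta_N$.
\item At the first interior point of the $j$th cell put $Y=\psi_j\xi_j$. At a second interior point $x_n$ put $Y(x_n)=\psi_j(x_n)\xi_j+d_n\eta_j/\psi_j(x_{n-1})$. Then \eqref{wedge} holds between these two points.
\item At an end point of a cell determine $Y$ from the two adjacent equations \eqref{wedge}. For small $d$ this is possible, since the two neighbouring vectors are linearly independent.
\end{itemize}
Let $P_j(z)\in SL_2(\C)$ be the matrix that takes $(Z\wedge\xi_j,Z\wedge\eta_{j-1})$ at the left end of the $j$th cell to $(Z\wedge\xi_{j+1},Z\wedge\eta_j)$ at its right end.

\begin{lemma}\label{l:chain}
Let $h$ be fixed, let $z$ and the $q_j$ be bounded, and let $d\to0$. Then, uniformly in $j$ and $N$,
\[
P_j(z)=\mat1h01\mat10{q_j-z\int\psi_j^2d\mu}1+o(1).
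\]
In the coordinates $(f,f')$ the transfer matrix of the chain is
\[
(I+o(1))\,P_N\cdots P_1\left(\mat1h01+o(1)\right).
\]
\end{lemma}

\begin{proof}
The construction commutes with $SL_2(\R)$, so on the $j$th cell we may work in the basis $\xi_j,\eta_j$. The interior values of $|\psi_j|$ are at least $cd^{-1/2}$. By \eqref{wedge}, $Y=O(d)$ at the ends of the cell. Hence $Y-\psi_j\xi_j\to0$ in $L^2(\mu)$ on the cell. If $Y$ is replaced by $\psi_j\xi_j$, equation \eqref{can} takes $Z$ to $Z-z(\int\psi_j^2d\mu)(Z\wedge\xi_j)\xi_j$. This gives the stated matrix, and Gronwall's inequality bounds the error. On the initial and the final gap, $\int|Y|^2d\mu=O(d)$ in the corresponding bases.
\end{proof}

\begin{theorem}\label{t:Bac}
If $d_n\to0$, there is an admissible $\alpha$ with $\sigma_\ac(\rH_{X,\alpha})=[0,\infty)$ and $\sigma_\ac(B_{X,\alpha})=\emptyset$.
\end{theorem}

\begin{proof}
Let $\nu$ be the trapezoid measure, and fix $\mathcal I$ and $\delta$. Consider chains of $N$ cells of type 1 with $q_j=0$ and $h=t/N$. For such cells $\int\psi_j^2d\nu=\frac32\int\psi_j^2dx$. Let first $d\to0$ and then $N\to\infty$. By Lemma \ref{l:chain}, $T(z)\to\Rot(t\sqrt z)$. At the same time $T_\nu(z)$ tends to the transfer matrix $Q(z)$ of $-f''=\frac32zf$ over a segment of length $t$. Both limits are uniform on $\mathcal I$. Fix $t>0$ so small that $Q(z)\notin SO(2)$ on $\mathcal I$.

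Apply Lemma \ref{l:rand} with $\Theta=0$ and $g=\Gamma\sqrt z$, where $\Gamma$ is large. Form a block of $k$ such chains, the $m$th of them preceded by a free segment of length $\omega_m\Gamma+o(1)$. If $N$ is large and the block is far enough out, it satisfies \eqref{block}. It remains to apply Lemma \ref{l:glue}.
\end{proof}

\subsection{Sharpness of the condition $d_n=O(n^{-1/2})$}

For the Simpson measure the leading term in Lemma \ref{l:chain} is the same as for Lebesgue measure, so we need the next term. The value \eqref{sigma} is chosen so that, to this order, the two types of cells produce the same phase for $\rH$ and different phases for $J$. Put
\[
P^{(0)}(z)=\mat1h01\mat10{-zh}1 .
\]

\begin{lemma}\label{l:trace}
Let $\mu$ be Lebesgue measure or the Simpson measure. Let $h$ be fixed, let $d\to0$, and let all gaps of the chain be $d(1+o(1))$. The constants $c_1,c_2$ can be chosen, the same for both measures, so that the following holds uniformly for bounded $z$. If $q_j=0$ and the cells $j-1,j,j+1$ are of type $i$, then $P_j=P^{(i)}+o(d^2)$. Here $P^{(i)}=P^{(i)}(z,d)$ is unimodular, does not depend on $j$, and satisfies
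\[
P^{(i)}=P^{(0)}+O(d^2),\qquad\tr P^{(i)}=2-h^2(z+\kappa_id^2z^2)+o(d^2).
\]
The numbers $\kappa_1,\kappa_2$ depend only on the measure. For Lebesgue measure $\kappa_2=\kappa_1$, and for the Simpson measure $\kappa_2-\kappa_1=-1/216$.
\end{lemma}

\begin{proof}
Write the gaps of the three cells as $d\gamma_n$, and pass to the variable $x/d$ and the function $d^{1/2}Y$. Then \eqref{can} keeps its form, and the right-hand side of \eqref{wedge} becomes $d^2\gamma_n$. So $P_j$ is a smooth function of $z$, the $\gamma_n$, the mass $\tilde h=h+c_id^2$, and $d^2$. At $d^2=0$ it equals $P^{(0)}(z\tilde h/h)$ for all $\gamma$. Hence replacing every $\gamma_n$ by $1$ changes $P_j$ by $o(d^2)$. Let $P^{(i)}$ be the matrix for $\gamma_n\equiv1$.

At $z=0$ its trace is $2$. The coefficient of $z$ in the trace involves only integrals of quadratic polynomials, so it is the same for both measures. It equals $-h\tilde h+\beta_i(h)d^2+O(d^4)$ for some $\beta_i(h)$. The choice $c_i=\beta_i/h$ makes it $-h^2+O(d^4)$.

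To find the higher coefficients, note that $P^{(i)}$ is conjugate to the monodromy matrix of a problem with equal gaps $d$ and periodic strengths. Put $\zeta=zd^2$. The transfer matrix across one gap has both diagonal entries equal to $\mathsf c(\zeta)$ and upper right entry $d\,\mathsf s(\zeta)$, where
\[
\mathsf c=\cos\sqrt\zeta,\quad\mathsf s=\frac{\sin\sqrt\zeta}{\sqrt\zeta}\quad\text{(Lebesgue)},\qquad
\mathsf c=1-\frac\zeta2+\frac{\zeta^2}{36},\quad\mathsf s=1-\frac\zeta6\quad\text{(Simpson)}.
\]
Thus $f(x_{n+1})+f(x_{n-1})=t_nf(x_n)$ with
\[
t_n=\mathsf s\,(\tau_n-\mathsf e),\qquad\tau_n=2+\alpha_nd,\qquad\mathsf e=2-2\mathsf c/\mathsf s .
\]
With $\varepsilon=1/15$ for Lebesgue measure and $\varepsilon=1/12$ for the Simpson measure,
\[
\mathsf e=\tfrac23\zeta(1+\varepsilon\zeta)+O(\zeta^3),\qquad\mathsf s^{-2}=1+\tfrac13\zeta+\varepsilon\zeta^2+O(\zeta^3).
\]

Give the index $0$ to the left end of a cell. We have $Y(x_{n+1})+Y(x_{n-1})=\tau_nY(x_n)$, and $d^{1/2}Y\to0$ at the ends of cells. It follows that $|\tau_0|\to\infty$. It also follows that $\tau_1\to0$ for type 1, and that $\tau_1\to\vartheta$ and $\tau_2\to1/\vartheta$ for type 2. The traces are $t_0t_1-2$ and $t_0t_1t_2-t_0-t_1-t_2$, respectively. Uniformly for $|\zeta|\le1$ they equal $-\tau_0(\chi_i(\zeta)+o(1))$, where
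\begin{align*}
\chi_1&=\mathsf s^2\mathsf e=\tfrac23\zeta\Big(1+\big(\varepsilon-\tfrac13\big)\zeta+\dots\Big),\\
\chi_2&=\mathsf s^3(\sigma\mathsf e-\mathsf e^2+\mathsf s^{-2}-1)
=\frac{2\sigma+1}3\,\zeta\Big(1+\Big(\varepsilon-\frac12+\frac{2\varepsilon-4/3}{2\sigma+1}\Big)\zeta+\dots\Big).
\end{align*}
Let $\kappa_i$ be the coefficient of $\zeta$ in the large bracket. By Cauchy's estimates, the ratio of the coefficients of $z^2$ and $z$ in the trace is $d^2(\kappa_i+o(1))$, and the higher terms add up to $O(d^4)$. Finally, $2\sigma+1=-36/5$ gives $\kappa_2-\kappa_1=(1-15\varepsilon)/54$. This is $0$ for $\varepsilon=1/15$ and $-1/216$ for $\varepsilon=1/12$.
\end{proof}

\begin{theorem}\label{t:sharp}
Let $d_n\to0$. Suppose that there are finite intervals $\mathcal W_s\subset\N$, moving to infinity, such that
\begin{equation}\label{win}
\max_{\mathcal W_s}d_n\big/\min_{\mathcal W_s}d_n\to1,\qquad\sum_{n\in\mathcal W_s}d_n^2\to\infty\qquad(s\to\infty).
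\end{equation}
Then there is an admissible $\alpha$ with $\sigma_\ac(\rH_{X,\alpha})=[0,\infty)$ and $\sigma_\ac(J_{X,\alpha})=\emptyset$. Such intervals exist whenever $d_n\downarrow0$ and $\sup nd_n^2=\infty$.
\end{theorem}

\begin{proof}
Let $\nu$ be the Simpson measure. We verify the hypothesis of Lemma \ref{l:glue} for given $\mathcal I$ and $\delta$.

\textbf{1.} Choose $\delta'\in(0,1)$ with $\delta'|\mathcal I|<\delta/2$, and put
\[
Q(z)=\mat10{q/\sqrt z}1 .
\]
If $|\sin\Theta|\ge\delta'$ and $q$ is small, then $Q\Rot(\Theta)$ is conjugate to a rotation by a matrix uniformly close to $I$. So we can fix $q>0$ such that
\begin{equation}\label{ell}
\|(Q(z)\Rot(\Theta))^n\|\le1+\delta/2\qquad(n\in\N,\ z\in\mathcal I,\ |\sin\Theta|\ge\delta').
\end{equation}
Take $\Gamma_0$ and $k$ from Lemma \ref{l:rand}. Choose $\Gamma$ with $\Gamma z^{3/2}\ge432\,\Gamma_0$ on $\mathcal I$.

\textbf{2.} Let $h$ be small and $\omega\in[0,1]^k$. Put $d=\max_{\mathcal W_s}d_n$ and $l=\lfloor\Gamma/(hd^2)\rfloor$. This $d$ is an upper bound for the gaps and may be used in the definition of a chain. By \eqref{win}, $\mathcal W_s$ has more than $3kl+2$ elements for large $s$. In these gaps build a chain of $k$ groups of $l$ cells each. In the $m$th group let the last $\lfloor\omega_ml\rfloor$ cells be of type 2 and the others of type 1. Put $q_j=q$ for the last cell of each group and $q_j=0$ otherwise. Below, $o(\cdot)$ refers to $s\to\infty$ with $h$ fixed, and is uniform in $z\in\mathcal I$ and $\omega$.

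On $\mathcal I$ we have
\[
P^{(0)}=U\Rot(\theta)U^{-1},\qquad\theta(z)=2\arcsin(h\sqrt z/2),\qquad U=\diag(1,\sqrt z)+O(h).
\]
By Lemma \ref{l:trace}, $P^{(i)}=U_i\Rot(\theta_i)U_i^{-1}$ with $U_i=U+o(1)$ and
\[
\theta_i=\theta+\kappa_ihd^2\phi+o(d^2),\qquad\phi(z):=z^2\theta'(z)/h\ge z^{3/2}/2 .
\]
The powers of $P^{(i)}$ are uniformly bounded. So the $O(d^{-2})$ errors of size $o(d^2)$ from Lemma \ref{l:trace} contribute $o(1)$ to the product. In each group that lemma applies to all cells but a bounded number, and for these we use Lemma \ref{l:chain}. For both measures we obtain
\begin{equation}\label{prod}
T_\mu=Q\,\Rot(\Theta_\mu+\omega_kg_\mu)\cdots Q\,\Rot(\Theta_\mu+\omega_1g_\mu)+O(h)+o(1),
\end{equation}
where
\[
\Theta_\mu=l\theta+\kappa_1\Gamma\phi,\qquad g_\mu=(\kappa_2-\kappa_1)\Gamma\phi .
\]
The constant in $O(h)$ depends only on $\mathcal I$, $q$ and $k$. Fix $h$ so that the total error in \eqref{prod} is below $\delta/2$ for all large $s$.

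\textbf{3.} For Lebesgue measure $g_\mu=0$. Since $\theta'>0$ and $l\to\infty$, the function $\Theta_\mu$ becomes equidistributed modulo $\pi$ on $\mathcal I$. So the set where $|\sin\Theta_\mu|<\delta'$ has measure less than $\delta/2$ for large $s$. Outside this set, \eqref{ell} and \eqref{prod} give $\|T\|\le1+\delta$ for every $\omega$.

For the Simpson measure, $|g_\nu|=\Gamma\phi/216\ge\Gamma_0$. Fix a large $s$ and choose $\omega$ by Lemma \ref{l:rand}. Then $\|T_\nu\|\ge1/\delta$ outside a set of measure at most $\delta/2$. This proves \eqref{block}.

\textbf{4.} Finally, let $d_n\downarrow0$ and $\sup nd_n^2=\infty$. There are $N$ with arbitrarily large $A=Nd_N^2$ such that $nd_n^2\le A$ for all $n\le N$. Then $d_N^2\le d_n^2\le2d_N^2$ for $N/2\le n\le N$. Split this range into $\lfloor\sqrt A\rfloor$ intervals of almost equal size. On one of them, the ratio of the largest to the smallest $d_n^2$ is at most $2^{1/\lfloor\sqrt A\rfloor}$. The sum of $d_n^2$ over it is at least $\sqrt A/2-o(1)$. This gives \eqref{win}.
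\end{proof}

\subsection{The criterion for monotone gaps}

\begin{corollary}
Let the sequence $d_n$ be monotone and bounded. The absolutely continuous parts of $\rH_{X,\alpha}$ and $J_{X,\alpha}$ are unitarily equivalent for all admissible $\alpha$ if and only if $d_n=O(n^{-1/2})$.
\end{corollary}

\begin{proof}
If $d_n\to0$, combine Theorems \ref{t:ac} and \ref{t:sharp}. Otherwise $\inf d_n>0$, so $J_{X,0}$ is bounded, whereas $\sigma_\ac(\rH_{X,0})=[0,\infty)$.
\end{proof}

\end{document}
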